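\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{statement}[theorem]{Statement}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{openproblem}[theorem]{Open Problem}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\Dq}{\Delta^{(q)}}
\newcommand{\Eq}{E_n^{(q)}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bx}{\mathsf b}
\newcommand{\HH}{\mathcal H}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{\sc Rates of polynomial approximation that are preserved under shape constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $E_n(f)$ and $\Eq(f)$ be the errors of best unconstrained and best $q$-monotone polynomial approximation of a $q$-monotone function $f$ on $[-1,1]$. We say that a rate $\eps$ is preserved if $E_n(f)=O(\eps(n))$ always implies $\Eq(f)=O(\eps(n))$. The rates $n^{-\alpha}$ are known to be preserved in monotone and convex approximation. Our main result settles the question for all regular rates beyond the power scale:
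\begin{quote}
For each $q\ge1$, a regular rate that is faster than every power is preserved if and only if it is quasianalytic, that is, $\sum n^{-2}\ln(1/\eps(n))=\infty$.
\end{quote}
When this series converges and $q\le3$, we find the exact loss. It is the factor $(k\ln k)^q$, where $k=-n\eps'(n)/\eps(n)$, and it is attained by a single function. We also obtain a sharp form of the 1969 theorem of Lorentz and Zeller: there is a $q$-monotone $f$ with $\Eq(f)\ge n^\tau E_n(f)>0$ for all large $n$ if and only if $\tau<q$.
\end{abstract}

\section{Introduction and main results}

Suppose that a nondecreasing function on $[-1,1]$ can be approximated by algebraic polynomials at a certain rate. Is this rate also achieved by nondecreasing polynomials? For the rates $n^{-\alpha}$ the answer is ``yes'', and one might expect that more smoothness can only help. We show that the answer turns into ``no'' as soon as the rate is faster than every power, and that it turns back into ``yes'' exactly at the threshold of quasianalyticity.

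Let $\|\cdot\|$ be the uniform norm on $[-1,1]$, and let $\PP_n$ be the space of polynomials of degree $<n$. For $q\in\N$, let $\Dq$ be the set of $f\in C[-1,1]$ whose $q$th differences are nonnegative. Thus $\Delta^{(1)}$ consists of nondecreasing and $\Delta^{(2)}$ of convex functions. Put
\[
E_n(f):=\inf_{P\in\PP_n}\|f-P\|,\qquad \Eq(f):=\inf_{P\in\PP_n\cap\Dq}\|f-P\|.
\]

The comparison of these quantities goes back to Shisha \cite{Sh}, whose argument gives
\begin{equation}\label{shisha}
\Eq(f)\le c(q)E_{n-q}(f^{(q)}),\qquad f\in\Dq\cap C^q[-1,1].
\end{equation}
This is weaker by a factor $n^q$ than the corresponding unconstrained estimate. Leviatan and Shevchuk \cite{LS} showed that \eqref{shisha} cannot be improved if $f$ may depend on $n$. In 1969, Lorentz and Zeller \cite{LZ} found $f\in\Dq$ with
\begin{equation}\label{lz}
\limsup_{n\to\infty}\Eq(f)/E_n(f)=\infty.
\end{equation}

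Nevertheless, nothing is lost on the classical smoothness classes if $q=1$ or $2$. DeVore \cite{DV} proved Jackson's theorem of every order for monotone approximation. Kopotun, Leviatan and Shevchuk \cite{KLS18} showed that monotone polynomials characterize the monotone functions in the Lipschitz classes of all orders, even by pointwise estimates that vanish at $\pm1$. For uniform approximation, the work of several authors (see \cite{KLS09} and the surveys \cite{KLPS,KLS19}) led to the inequality
\begin{equation}\label{alpha}
\sup_n n^\alpha\Eq(f)\le c(\alpha)\sup_n n^\alpha E_n(f),\qquad \alpha>0,\quad q=1,2.
\end{equation}
For $q\ge4$, Jackson type estimates fail in general \cite{KoL,BP}. All these positive results concern a fixed finite order of smoothness. We ask what happens for an arbitrary regular rate.

By a \emph{regular rate} we mean a function
\[
\eps(t)=e^{-\Omega(t)},\qquad \Omega(t)=\int_1^t\frac{k(u)}u\,du,\qquad t\ge1,
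\]
where $k$ is positive, continuous and nondecreasing, and $k(t)/t$ is monotone for large $t$. The number $k(t)=-t\eps'(t)/\eps(t)$ is the local order of the rate. Since $\Omega$ is a convex function of $\ln t$,
\begin{equation}\label{tangent}
\eps(s)\le (t/s)^{k(t)}\eps(t),\qquad s,t\ge1.
\end{equation}
The rate is faster than every power if and only if $k(t)\to\infty$. The problem is to find all $\eps$ for which the following is true.

\begin{statement}\label{stat}
If $f\in\Dq$ and $E_n(f)=O(\eps(n))$, then $\Eq(f)=O(\eps(n))$.
\end{statement}

Our main result is as follows.

\begin{theorem}\label{main}
Let $\eps$ be a regular rate.

{\rm(a)} If $k(t)\to\infty$, then, for each $q\in\N$, Statement~\ref{stat} is true if and only if
\begin{equation}\label{qa}
\sum_{n=1}^\infty\frac{\ln(1/\eps(n))}{n^2}=\infty.
\end{equation}

{\rm(b)} If $k$ is bounded, then Statement~\ref{stat} is true for $q=1$ and $q=2$.
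\end{theorem}

For example, monotone and convex polynomials preserve the rates $n^{-100}$, $e^{-n/\ln n}$ and $e^{-n}$. They do not preserve $n^{-\ln n}$, $e^{-\sqrt n}$ or $e^{-n/\ln^2n}$. Part (b) is a slight extension of \eqref{alpha}, included to complete the picture. Condition \eqref{qa} is the classical condition for quasianalyticity. By Fubini's theorem, it is equivalent to $\int_1^\infty k(t)t^{-2}dt=\infty$.

The next two theorems measure the loss when \eqref{qa} fails.

\begin{theorem}\label{upper}
Let $q\in\N$, $r:=\min\{q,3\}$ and $\alpha\ge q+1/2$. For every $f\in\Dq$ and $n\in\N$,
\[
\Eq(f)\le c(q)\,n^{q-r}\min\{n,\alpha\ln\alpha\}^r\,\sup_{m\ge1}\Big(\frac mn\Big)^\alpha E_m(f).
\]
\end{theorem}

The constant does not depend on $\alpha$, so by \eqref{tangent} we may take $\alpha=k(n)$. Hence, if $k(t)\to\infty$, $q\le3$ and $E_n(f)=O(\eps(n))$, then
\[
\Eq(f)=O\big((k(n)\ln k(n))^q\eps(n)\big).
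\]
This estimate, including the logarithm, is exact for every rate that fails \eqref{qa}.

\begin{theorem}\label{lower}
Let $q\in\N$, and let $\eps$ be a regular rate with $k(t)\to\infty$ for which \eqref{qa} fails. Then there are $f\in\Dq\cap C^\infty[-1,1]$ and $C>0$ such that $E_n(f)\le\eps(n)$ for all $n$, and
\begin{equation}\label{low}
\Eq(f)\ge C\,(k(n)\ln k(n))^q\,\eps(n)
\end{equation}
for infinitely many $n$. If $k(t)=O(t^p)$ for some $p<1$, then $f$ can be chosen so that \eqref{low} holds for all large $n$.
\end{theorem}

\begin{corollary}\label{gevrey}
Let $q\le3$ and $0<p<1$. If $f\in\Dq$ and $E_n(f)=O(e^{-n^p})$, then $\Eq(f)=O((n^p\ln n)^qe^{-n^p})$. For some such $f$, this is the exact order of the whole sequence $\Eq(f)$.
\end{corollary}

It follows that the upper limit in \eqref{lz} can be replaced by a limit. In fact, we find the critical power of growth of the ratio.

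\begin{theorem}\label{ratio}
Let $q\in\N$. For each $\tau<q$, there is a non-polynomial $f\in\Dq$ with
\[
\lim_{n\to\infty}\frac{\Eq(f)}{n^\tau E_n(f)}=\infty.
\]
On the other hand, every non-polynomial $f\in\Dq$ satisfies
\[
\liminf_{n\to\infty}\frac{\Eq(f)}{n^qE_n(f)}=0.
\]
\end{theorem}

The same method shows that the function in the example of \cite{LS} need not depend on $n$.

\begin{theorem}\label{single}
For each $q\in\N$, there is a non-polynomial $f\in\Dq\cap C^q[-1,1]$ with $\limsup_{n\to\infty}\Eq(f)/E_{n-q}(f^{(q)})>0$.
\end{theorem}

Theorem~\ref{main}(a) also holds for approximation that follows finitely many prescribed changes of $q$-monotonicity. Indeed, the polynomials of Lemma~\ref{hermite} reproduce the sign of $f^{(q)}$. In the other direction, the $q$th derivative of the function in Theorem~\ref{lower} can be supported in any given interval, and the proof uses the constraint only there.

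Let us indicate the origin of the tools. Estimates of high order in this area are usually proved by passing through shape preserving splines, as in \cite{DV,KLS18}. We work instead with the dual extremal problem. We retain from those papers the idea of dividing the intervals of the Chebyshev partition into two types, but we classify them by means of the dual kernel rather than $f$. Our cutoff functions are the classical iterated convolutions used by Ehrenpreis and in \cite[\S\S1.3--1.4]{H}. The lower bounds use polynomials that locally oscillate faster than their degree suggests, a phenomenon called superoscillation (see \cite{Be}).

Sections~\ref{s2} and \ref{s3} contain the notation and some basic inequalities. A partition of unity is constructed in Section~\ref{s4}, the dual problem is studied in Section~\ref{s5}, and Theorem~\ref{upper} is proved in Section~\ref{s6}. Section~\ref{s7} treats the quasianalytic case. Section~\ref{s8} provides two lemmas on superoscillation, which lead to Theorem~\ref{lower} in Section~\ref{s9}. The remaining theorems are proved in Section~\ref{s10}.

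For $q\ge4$, our two bounds for the size of the loss do not meet.

\begin{openproblem}
For $q\ge4$, find the exact loss on the regular rates with $k(t)\to\infty$ for which \eqref{qa} fails.
\end{openproblem}

\section{Notations}\label{s2}

We fix $q\in\N$ and put
\[
r:=\min\{q,3\},\qquad \gamma:=2q+6,\qquad \beta:=3q+9,
\]
\[
\varphi(x):=\sqrt{1-x^2},\qquad \rho_n(x):=\varphi(x)/n+1/n^2.
\]
The letter $c$ denotes positive constants that depend only on $q$ and may change at each occurrence. We write $X\sim Y$ if $X\le cY$ and $Y\le cX$. Also, $u_-:=\max\{-u,0\}$.

A function of $x\in[-1,1]$ is identified with an even $2\pi$-periodic function of $\theta$ through $x=\cos\theta$. Convolutions are taken in the variable $\theta$. The Chebyshev polynomials are $T_m=\cos m\theta$. For real $t>0$, let $P_t$ be the best approximation to the function $f$ under consideration by polynomials of degree $<t$.

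Let $\bx_\tau$ be the uniform probability density on $[-\tau,\tau]$. For $M,R\in\N$, let $K_{M,R}$ be the multiple of $(\sin(M\theta/2)/\sin(\theta/2))^{2R}$ whose integral over a period is $1$. Its degree is $(M-1)R$. For real $d>0$, put
\[
J_d:=K_{M,R}\quad\text{with}\quad R=4q+11,\quad M=\lceil d/R\rceil.
\]
The degree of $J_d$ is less than $d$.

Given $N\in\N$, we describe the Chebyshev partition by $\theta_i:=i\pi/N$, $x_i:=\cos\theta_i$ and $I_i:=[x_i,x_{i-1}]$. For $1\le i\le N$, put
\[
h_i:=\rho_N(x_i),\qquad w_i(x):=1+N|\arccos x-\theta_i|,\qquad I_i^*:=\{x: w_i(x)\le11\}.
\]
Note that $I_i\subset I_i^*$.

\section{Inequalities for polynomials and for the Chebyshev partition}\label{s3}

We need the inequalities of Bernstein and Markov with explicit dependence on the order of the derivative.

\begin{lemma}\label{bern}
If $Q$ has degree $\le m$ and $\nu,n\in\N$, then, on $[-1,1]$,
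\[
|Q^{(\nu)}|\le\min\Big\{\frac{6m}\varphi,\,m^2\Big\}^\nu\|Q\|
\le\Big(\frac7{\rho_n}\max\Big\{\frac mn,\frac{m^2}{n^2}\Big\}\Big)^\nu\|Q\|.
\]
\end{lemma}

\begin{proof}
The bound $m^{2\nu}$ is Markov's. Let $x=\cos\theta$ and $z=\cos(a+ib)$, where $a,\theta\in[0,\pi]$. Then $|Q(z)|\le e^{m|b|}\|Q\|$ and
\[
|z-x|\ge2\sin\frac{a+\theta}2\,\sinh\frac{|b|}2\ge\frac{|b|\varphi(x)}2.
\]
Cauchy's estimate on the circle $|z-x|=\nu\varphi(x)/(2m)$ gives $|Q^{(\nu)}(x)|\le(2em/\varphi(x))^\nu\|Q\|$. The second inequality follows from the definition of $\rho_n$.
\end{proof}

The quotient $|\sin(M\theta/2)/\sin(\theta/2)|$ is at least $2M/\pi$ for $|\theta|\le\pi/M$, and at most $\pi/|\theta|$ for $|\theta|\le\pi$. So the mass of $K_{M,R}$ outside $[-t,t]$ is at most $\frac\pi2(\pi^2/(2Mt))^{2R-1}$. As it is also at most $1$,
\begin{equation}\label{tail}
\int_{t\le|\theta|\le\pi}K_{M,R}\,d\theta\le\Big(\frac8{Mt}\Big)^R.
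\end{equation}
In particular,
\begin{equation}\label{moment}
\int_{-\pi}^\pi(1+d|t|)^{4q+10}J_d(t)\,dt\le c.
\end{equation}

As functions of $\theta$, both $\rho_N$ and $w_i$ change by a factor of at most $1+N|t|$ under a shift by $t$. The following relations are elementary:
\begin{equation}\label{cheb}
\begin{gathered}
|I_i|\sim h_i,\qquad w_i^{-1}\le\rho_N/h_i\le w_i,\qquad |x-x_i|\le h_iw_i^2(x),\\
\sum_{i=1}^Nw_i^{-2}\le c,\qquad\int_{-1}^1w_i^{-3}\,dx\le ch_i.
\end{gathered}
\end{equation}
For the last one, use $\varphi\le N\rho_N\le Nh_iw_i$. Also, $|\cos\theta-\cos\theta_i|\ge|\theta-\theta_i|\sin\theta_i/\pi$ for $\theta\in[0,\pi]$, and therefore
\begin{equation}\label{cheb2}
|x-x_i|\ge h_i(w_i(x)-1)/(2\pi),\qquad 1\le i<N.
\end{equation}

\begin{lemma}\label{major}
Let $n>q$ and $n\ge N$. If $u=\rho_n^{-q}$ or $u=\rho_n^{-q}w_i^{-\beta}$, then there is $U\in\PP_{n-q}$ with $U\sim u$ on $[-1,1]$.
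\end{lemma}

\begin{proof}
Take $U:=u*J_d$ with $d:=n/(q+2)<n-q$. A shift by $t$ changes $u$ by a factor of at most $(1+n|t|)^{4q+9}$. Hence \eqref{moment} gives $U\le cu$, and \eqref{moment} with the Cauchy--Schwarz inequality gives $u\le cU$.
\end{proof}

\section{On a partition of unity with two scales}\label{s4}

The polynomials below are concentrated on intervals of length about $1/N$ in $\theta$. At the same time, they can be approximated as if they were analytic in a strip of width about $\alpha/n$. This is possible when $n/N$ is of order $\alpha\ln\alpha$.

\begin{lemma}\label{partition}
There is $A_0=A_0(q)$ with the following property. Let $\alpha\ge3/2$, $n,N\in\N$, $L:=n/N\ge A_0\alpha\ln\alpha$ and $R:=\lfloor L/32\rfloor$. Then there are polynomials $\chi_1,\dots,\chi_N$ of degree $\le n/2$, nonnegative on $[-1,1]$ and with sum $1$, such that:

{\rm(i)} $\chi_i\ge1/4$ on $I_i$;

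{\rm(ii)} $\chi_i\le w_i^{-R}$ outside $I_i^*$, and $\chi_i\le cw_i^{-\beta}$ on $[-1,1]$;

{\rm(iii)} for each $j\in\N$, there is a polynomial $\chi_{i,j}$ of degree $\le\frac n2\min\{1,j/\alpha\}$ with $|\chi_i-\chi_{i,j}|\le ce^{-2j}w_i^{-\beta}$ on $[-1,1]$.
\end{lemma}

\begin{proof}
For a periodic function $u$, put $\|u\|_*:=\sup|u|w_i^\beta$. If $d\ge N$, then \eqref{moment} yields
\begin{equation}\label{jack}
\|u-u*J_d\|_*\le c_1d^{-1}\|u'\|_*,\qquad c_1=c_1(q).
\end{equation}
Put $y:=2e^2c_1\alpha/n$ and $m:=\lfloor\alpha\rfloor$. Choose $A_0$ so large that $R\ge\beta$, $L\ge2\alpha$ and $y(1+1/2+\dots+1/m)\le1/N$. Let $e_i$ be the indicator function of $I_i$, and define
\[
u_i:=e_i*K_{16N,R},\qquad \chi_i:=u_i*\bx_y*\bx_{y/2}*\dots*\bx_{y/m}.
\]
These are nonnegative even trigonometric polynomials of degree $\le16NR\le n/2$, and $\sum\chi_i=1$.

The total kernel is even. By \eqref{tail}, its mass outside $[-\pi/(2N),\pi/(2N)]$ is at most $(\pi-2)^{-R}\le1/2$. This gives (i).

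If $w_i(\theta)\ge11$ and $|t|\le1/N$, then the distance from $\theta+t$ to the support of $e_i$ is at least $(w_i(\theta)-2-\pi)/N\ge w_i(\theta)/(2N)$. By \eqref{tail},
\begin{equation}\label{ui}
u_i(\theta+t)\le w_i(\theta)^{-R}.
\end{equation}
Since $\chi_i\le1$ and $R\ge\beta$, we get (ii).

For $j>\alpha$, take $\chi_{i,j}:=\chi_i$. Let $j\le\alpha$. We have $(u*\bx_\tau)'=(u(\cdot+\tau)-u(\cdot-\tau))/(2\tau)$. Placing one derivative on each of $\bx_y,\dots,\bx_{y/j}$ and using \eqref{ui}, we find that the $j$th derivative in $\theta$ satisfies $\|\chi_i^{(j)}\|_*\le c\,j!\,y^{-j}$. Put $d:=jn/(2\alpha)\ge N$, $\mathcal Du:=u-u*J_d$ and $\chi_{i,j}:=\chi_i-\mathcal D^j\chi_i$. Then $\chi_{i,j}$ is an even trigonometric polynomial of degree $<d$. Applying \eqref{jack} $j$ times gives
\[
\|\chi_i-\chi_{i,j}\|_*\le c\Big(\frac{c_1j}{dy}\Big)^j=ce^{-2j}.\qedhere
\]
\end{proof}

\section{Auxiliary results on the dual problem}\label{s5}

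In this section and the next, we assume that $n>q$, $\alpha\ge q+1/2$, $f\in\Dq$ and
\begin{equation}\label{norm}
E_m(f)\le(n/m)^\alpha,\qquad m\ge1.
\end{equation}
The constants $c$ do not depend on $\alpha$. Put $V:=(n/\varphi)^q$ and, for $j\ge1$,
\[
t_j:=ne^{-j/\alpha},\qquad Q_j:=P_{t_j}-P_{t_{j+1}},\qquad g_0:=P_{t_1}^{(q)}=\sum_{j\ge1}Q_j^{(q)}.
\]
The sum is finite, $\deg Q_j<t_j$ and $\|Q_j\|\le4e^j$.

\begin{lemma}\label{g0}
The derivative $g:=f^{(q)}\ge0$ exists and is continuous in $(-1,1)$. Moreover,
\begin{equation}\label{gg0}
|g-g_0|\le cV\quad\text{and}\quad g_0\ge-c\rho_n^{-q}.
\end{equation}
\end{lemma}

\begin{proof}
Write $f-P_{t_1}=(P_n-P_{t_1})+\sum_{l\ge0}(P_{2^{l+1}n}-P_{2^ln})$. The first term has norm $\le e+1$, and the $l$th term of the series has norm $\le2^{1-l\alpha}$. Since $\alpha\ge q+1/2$, Lemma~\ref{bern} allows us to differentiate $q$ times in $(-1,1)$ and gives $|g-g_0|\le cV$. This also proves the second inequality wherever $\varphi\ge1/n$.

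It remains to show that $g_0\ge-cn^{2q}$ on the two end intervals where $\varphi<1/n$. If $\alpha\ge2q+1$, Markov's inequality applied to the same series gives $|g-g_0|\le cn^{2q}$. If $\alpha<2q+1$, then
\[
\|g_0'\|\le\sum_j4e^jt_j^{2q+2}\le cn^{2q+2}.
\]
This suffices, because the two intervals have length at most $n^{-2}$.
\end{proof}

By the Hahn--Banach theorem, there is a signed measure $\sigma$ on $[-1,1]$, of total variation $\le1$, that is nonnegative on the cone $\PP_n\cap\Dq$ and satisfies $\Eq(f)=-\int f\,d\sigma$. It annihilates $\PP_q$. Let
\[
\Phi(x):=\frac1{(q-1)!}\int_{(x,1]}(t-x)^{q-1}\,d\sigma(t)
\]
be its Peano kernel. Then $\Phi^{(q)}=\pm\sigma$ in the sense of distributions, and $\int P\,d\sigma=\int_{-1}^1P^{(q)}\Phi\,dx$ for every polynomial $P$. Since $\sigma$ annihilates $\PP_q$,
\begin{equation}\label{ends}
|\Phi^{(j)}(x)|\le(1-|x|)^{q-1-j},\qquad 0\le j<q,\quad |x|\le1.
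\end{equation}
The positivity of $\sigma$ on the cone means that
\begin{equation}\label{pos}
\int_{-1}^1h\Phi\,dx\ge0\quad\text{whenever $h\in\PP_{n-q}$ and $h\ge0$ on $[-1,1]$}.
\end{equation}
By \eqref{ends}, $V|\Phi|\le n^q\varphi^{q-2}$ is integrable. Hence dominated convergence in the series from Lemma~\ref{g0} gives
\begin{equation}\label{dual}
\Eq(f)=-\int_{-1}^1g\Phi\,dx.
\end{equation}

Now let $N\le n$, $L:=n/N$ and $0<\delta<1$. Define
\[
\Lambda_i:=\sup_{[-1,1]}|\Phi|w_i^{-\gamma}.
\]
We call $i$ \emph{good} if $500<i<N-500$ and $\Phi\ge\delta\Lambda_i$ on $I_i^*$. All other $i\in\{1,\dots,N\}$ are \emph{bad}. The next lemma says that $\Phi$ is small, in total, near the bad intervals.

\begin{lemma}\label{bad}
There is $\delta=\delta(q)>0$ such that, if $L\ge1/\delta$, then
\[
\sum_{i\ \mathrm{bad}}h_i^{1-q}\Lambda_i\le cN^{q-r}.
\]
\end{lemma}

\begin{proof}
Until $\delta$ is fixed, the constants in this proof do not depend on it.

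If $i\le500$ or $i\ge N-500$, then $1-|x|\le ch_iw_i^2(x)$. By \eqref{ends}, $\Lambda_i\le ch_i^{q-1}$, so these indices contribute at most $c$.

Let $\mu:=|\Phi^{(r)}|$, regarded as a measure on $[-1,1]$. Then
\begin{equation}\label{mu}
\int\rho_N^{r-q}\,d\mu\le cN^{q-r}.
\end{equation}
For $q\le3$ this is the bound on the variation of $\sigma$. For $q\ge4$, \eqref{ends} bounds the integral by $N^{q-3}\int\varphi^{q-5}dx$. Put $s_i:=\int w_i^{-q-2}d\mu$. By \eqref{cheb} and \eqref{mu}, $\sum_ih_i^{r-q}s_i\le cN^{q-r}$. So the indices with $s_i\ge\delta h_i^{1-r}\Lambda_i$ contribute at most $c\delta^{-1}N^{q-r}$.

Call the remaining bad indices \emph{exceptional}, and let $i$ be one of them. Let $p_i\in\PP_r$ be the Taylor polynomial of $\Phi$ at $x_i$. For $0\le j<r$, the difference $|\Phi^{(j)}(x)-p_i^{(j)}(x)|$ is at most $|x-x_i|^{r-1-j}$ times the $\mu$-measure of the segment between $x_i$ and $x$. That measure is at most $s_iw_i^{q+2}(x)$. Hence
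\begin{equation}\label{taylor}
|\Phi^{(j)}-p_i^{(j)}|\le\delta\Lambda_ih_i^{-j}w_i^\gamma,\qquad 0\le j<r.
\end{equation}
Introduce the variable $z$ by $x=x_i+121h_iz$, and put $\Pi(z):=p_i(x)/\Lambda_i$. By \eqref{cheb}, $|z|\le1$ on $I_i^*$. By \eqref{cheb2}, the interval $\widetilde I_i:=\{x:|z|\le2\}$ lies in $[x_{i+484},x_{i-484}]$, so $w_i\le c$ on it. We claim that, for small $\delta$,
\begin{equation}\label{Pi}
\max_{[-2,2]}|\Pi|\sim1,\qquad\min_{[-1,1]}\Pi\le c\delta,\qquad\min_{[-2,2]}\Pi\ge-c\delta.
\end{equation}

The first relation follows from \eqref{taylor}, the definition of $\Lambda_i$, and the bound $|\Pi|\le cw_i^4\max_{[-2,2]}|\Pi|$ for $x\in[-1,1]$. The second holds because $i$ is bad. For the third, let $\cos\theta^*\in\widetilde I_i$ correspond to $z^*$. Apply \eqref{pos} to $h=J_d(\theta-\theta^*)+J_d(\theta+\theta^*)$ with $d=n/(q+2)$. This gives
\[
\int_{-\pi}^\pi J_d(t)\,\frac{\Phi(\cos(\theta^*+t))}{\Lambda_i}\,\frac{|\sin(\theta^*+t)|}{\sin\theta^*}\,dt\ge0.
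\]
We have $\sin\theta^*\ge1/N$, and the shift by $t$ changes $z$ by at most $cN|t|(1+N|t|)$. So, by \eqref{taylor}, the product of the two fractions differs from $\Pi(z^*)$ by at most $c(\delta+N|t|)(1+N|t|)^{\gamma+1}$. Now \eqref{moment} gives $\Pi(z^*)\ge-c(\delta+1/L)\ge-c\delta$.

Choose $z_0\in[-1,1]$ with $|\Pi(z_0)|\le c\delta$, and write
\[
\Pi(z)=a_0+a_1(z-z_0)+a_2(z-z_0)^2.
\]
Then $|a_0|\le c\delta$ and $|a_2|\le c$. Evaluation at $z_0\pm\sqrt\delta$ gives $|a_1|\le c\sqrt\delta$. For small $\delta$, \eqref{Pi} therefore forces $a_2\sim1$. If $q\le2$, this is impossible, so there are no exceptional indices.

Let $q\ge3$. We now fix $\delta$ so small that, by \eqref{taylor}, $\Phi'$ is negative at the left endpoint of $\widetilde I_i$ and positive at its right endpoint. Also, $\Phi''(x_i)\sim\Lambda_ih_i^{-2}$. Consider the exceptional indices with $x_i\ge0$ in one residue class modulo $1000$. Their intervals $\widetilde I_i$ are disjoint. Between $\widetilde I_i$ and the next of these intervals on the right (or the point $1$, if there is none), $\Phi'$ passes from a positive to a nonpositive value. So $\Phi''(\xi_i)<0$ at some point $\xi_i$ of this gap, and $\Lambda_ih_i^{-2}\le c\mu([x_i,\xi_i])$. Since $\rho_N\le h_i$ on $[x_i,\xi_i]$,
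\[
h_i^{1-q}\Lambda_i\le c\int_{[x_i,\xi_i]}\rho_N^{3-q}\,d\mu.
\]
The intervals $[x_i,\xi_i]$ are disjoint, so \eqref{mu} bounds the sum by $cN^{q-3}$. The indices with $x_i<0$ are treated in the same way, moving to the left.
\end{proof}

\section{Proof of Theorem~\ref{upper}}\label{s6}

If $n\le q$, then $\Eq(f)=E_n(f)$. So let $n>q$. By homogeneity, we may assume \eqref{norm}.

By Lemmas~\ref{major} and \ref{g0}, there is a nonnegative $h\in\PP_{n-q}$ with $|g-h|\le cV$. Then \eqref{pos} and \eqref{dual} give
\[
\Eq(f)\le c\int V|\Phi|\,dx\le cn^q.
\]
This proves the theorem if $n\le A\alpha\ln\alpha$, where $A=A(q)$ is a large constant to be chosen. Otherwise, put $N:=\lfloor n/(A\alpha\ln\alpha)\rfloor$. Then
\[
A\alpha\ln\alpha\le L=n/N\le2A\alpha\ln\alpha,
\]
and we must show that $\Eq(f)\le cn^{q-r}L^r$. For large $A$, Lemmas~\ref{partition} and \ref{bad} apply. We estimate each term of $\int g\Phi=\sum_i\int g\chi_i\Phi$ from below.

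\medskip
\noindent{\bf Bad indices.} Since $n-t_j\ge\frac n2\min\{1,j/\alpha\}$, the polynomial $\sum_jQ_j^{(q)}\chi_{i,j}$ belongs to $\PP_{n-q}$. By Lemmas~\ref{bern} and \ref{partition}(iii),
\[
\Big|g_0\chi_i-\sum_jQ_j^{(q)}\chi_{i,j}\Big|\le c\rho_n^{-q}w_i^{-\beta}\sum_je^{-j}.
\]
Also, $g_0\chi_i\ge-c\rho_n^{-q}w_i^{-\beta}$ by \eqref{gg0}. Adding a multiple of the polynomial from Lemma~\ref{major}, we obtain a nonnegative $h\in\PP_{n-q}$ with $|g\chi_i-h|\le cVw_i^{-\beta}$. By \eqref{pos},
\begin{equation}\label{badest}
\int g\chi_i\Phi\,dx\ge-c\int Vw_i^{-\beta}|\Phi|\,dx.
\end{equation}

\noindent{\bf Good indices.} Put $\nu:=\lceil2\alpha\rceil$ and $M_i:=h_i^{-1}\int_{I_i}g\,dx$. We first show that
\begin{equation}\label{growth}
|g_0|\le(cL^2w_i^3)^\nu(M_i+h_i^{-q})\quad\text{on }[-1,1].
\end{equation}
By Lemma~\ref{bern} and the inequality $\rho_n\ge\rho_N/L^2$,
\[
|g_0^{(\nu-q)}|\le\sum_j4e^j\big(7e^{-j/\alpha}/\rho_n\big)^\nu\le4(7L^2w_i/h_i)^\nu.
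\]
So the Taylor polynomial $S\in\PP_{\nu-q}$ of $g_0$ at $x_i$ satisfies $|g_0-S|\le h_i^{-q}(cL^2w_i^3)^\nu$. On $I_i$ we have $|g-g_0|\le cL^qh_i^{-q}$. Hence the mean of $|S|$ over $I_i$ is at most $cM_i+(cL^2)^\nu h_i^{-q}$. By the inequalities of Nikolskii and Chebyshev, $|S|$ is at most $(cw_i^2)^\nu$ times this mean. This proves \eqref{growth}.

Let $0<\eta<1$. We have $R=\lfloor L/32\rfloor$, $\nu\le3\alpha$, and $L/(\alpha\ln L)\to\infty$ uniformly in $\alpha$ as $A\to\infty$. So, if $A$ is large in terms of $q$ and $\eta$, then
\[
w^{-R}(cL^2w^3)^\nu\le\eta w^{-\beta-q},\qquad w\ge11.
\]
Also, $h_i^{-q}\le w_i^qV$. By \eqref{gg0}, \eqref{growth} and Lemma~\ref{partition}(ii), it follows that
\[
g\chi_i\le(cV+\eta M_i)w_i^{-\beta}\quad\text{outside }I_i^*.
\]
On $I_i^*$ we have $g\chi_i\ge0$ and $\Phi\ge\delta\Lambda_i$. Using Lemma~\ref{partition}(i) and $\int w_i^{-\beta}|\Phi|\,dx\le ch_i\Lambda_i$, we get
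\[
\int g\chi_i\Phi\,dx\ge\Big(\frac\delta4-c\eta\Big)h_iM_i\Lambda_i-c\int Vw_i^{-\beta}\Phi_-\,dx.
\]
We fix $\eta$ so that the first term is nonnegative, and then fix $A$. Since $\sum_iw_i^{-\beta}\le c$,
\begin{equation}\label{goodest}
\sum_{i\ \mathrm{good}}\int g\chi_i\Phi\,dx\ge-c\int V\Phi_-\,dx.
\end{equation}

\noindent{\bf Summation.} The function $\Phi_-$ vanishes on every good interval $I_i$, so $\Phi_-\le c\sum_{i\ \mathrm{bad}}w_i^{-\beta}|\Phi|$. By \eqref{dual}, \eqref{badest} and \eqref{goodest},
\[
\Eq(f)\le c\sum_{i\ \mathrm{bad}}\int Vw_i^{-\beta}|\Phi|\,dx.
\]
The set $I_1\cup I_N$ contributes at most $cn^q\int_{I_1\cup I_N}\varphi^{q-2}dx\le cL^q$. Elsewhere, $V\le cL^q\rho_N^{-q}\le cL^qh_i^{-q}w_i^q$. Since $\beta=\gamma+q+3$, \eqref{cheb} and Lemma~\ref{bad} give
\[
\Eq(f)\le cL^q\Big(1+\sum_{i\ \mathrm{bad}}h_i^{1-q}\Lambda_i\Big)\le cL^qN^{q-r}=cn^{q-r}L^r.
\]
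This proves Theorem~\ref{upper}.\qed

\section{Approximation of functions without flat points}\label{s7}

In this section, the constants $C$ may depend on $f$, $q$ and $\Xi$, but not on $n$.

When $f^{(q)}$ has only zeros of finite order, the shape can be preserved by Hermite interpolation at these zeros. Corrections of this kind are classical; see \cite{KLS21} for general results.

\begin{lemma}\label{hermite}
Let $f\in C^\infty[-1,1]$, suppose that $f^{(q)}$ has no zero of infinite order in $[-1,1]$, and let $\Xi\subset[-1,1]$ be finite. Then there is $\alpha_1$ such that, for all large $n$, some $P\in\PP_n$ interpolates $f$ on $\Xi$ and satisfies
\[
|P^{(q)}-f^{(q)}|\le\tfrac12|f^{(q)}|,\qquad\|f-P\|\le Ce_n,\qquad e_n:=\sup_{m\ge n}\Big(\frac mn\Big)^{\alpha_1}E_m(f).
\]
\end{lemma}

\begin{proof}
The function $f^{(q)}$ has finitely many zeros. Let $W$ be the monic polynomial with the same zeros and multiplicities. Then $|W|\le C|f^{(q)}|$. Put $D:=q+\deg W$ and $\alpha_1:=2D+1$. Applying Lemma~\ref{bern} to $f-P_n=\sum_{l\ge0}(P_{2^{l+1}n}-P_{2^ln})$, we get
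\begin{equation}\label{simul}
|f^{(\nu)}-P_n^{(\nu)}|\le Ce_n\rho_n^{-\nu},\qquad0\le\nu\le D.
\end{equation}

Let $Z$ consist of $\Xi$ and the zeros of $W$. For $z\in Z$, one of the two integers $m=\lfloor n/(2D)\rfloor$ and $m=\lfloor n/(2D)\rfloor+1$ satisfies $\rho_n(z)|T_m'(z)|\ge1/C$. Indeed, $|T_m'(\pm1)|=m^2$, and $|\sin m\theta|+|\sin(m+1)\theta|\ge|\sin\theta|$. For large $n$, the polynomials
\[
V_{z,\nu}(x):=(T_m(x)-T_m(z))^\nu\prod_{z'\in Z\setminus\{z\}}(x-z')^{D+1},\qquad0\le\nu\le D,
\]
belong to $\PP_n$ and have norm $\le C$. The matrix $(\rho_n(z)^lV_{z,\nu}^{(l)}(z))_{0\le l,\nu\le D}$ is triangular. Its entries are bounded by Lemma~\ref{bern}, and its diagonal entries are bounded away from zero.

By \eqref{simul}, we can therefore add to $P_n$ a combination of the $V_{z,\nu}$, with coefficients bounded by $Ce_n$, so that the result $P$ satisfies $P^{(l)}=f^{(l)}$ on $Z$ for $l\le D$. Then $\|f-P\|\le Ce_n$. By the remainder formula for Hermite interpolation at the zeros of $W$,
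\[
|f^{(q)}-P^{(q)}|\le|W|\,\|f^{(D)}-P^{(D)}\|\le Cn^{2D}e_n|f^{(q)}|.
\]
Finally, $n^{2D}e_n\to0$ because $f\in C^\infty[-1,1]$.
\end{proof}

The next lemma is essentially de la Vall\'ee Poussin's criterion for quasianalyticity. We deduce it from the Denjoy--Carleman theorem in the following form (see \cite[Theorem 19.11]{Ru}). Let $(M_\nu)$ be logarithmically convex, and let $\int^\infty t^{-2}\ln\sup_\nu(t^\nu/M_\nu)\,dt=\infty$. If $F\in C^\infty(\mathbb R)$ satisfies $|F^{(\nu)}|\le CM_\nu$ for all $\nu$ and has a zero of infinite order, then $F\equiv0$.

\begin{lemma}\label{noflat}
Let $\eps$ be a regular rate satisfying \eqref{qa}, and let $E_n(f)=O(\eps(n))$. Then $f\in C^\infty[-1,1]$. Moreover, either $f\in\PP_q$, or $f^{(q)}$ has no zero of infinite order in $[-1,1]$.
\end{lemma}

\begin{proof}
Condition \eqref{qa} forces $k(t)\to\infty$, so $f\in C^\infty[-1,1]$ by Markov's inequality. Suppose that $f^{(q)}$ has a zero of infinite order. After subtracting an element of $\PP_q$, we may assume that $f$ has such a zero, and then so does $F(\theta):=f(\cos\theta)$.

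The Fourier coefficients of $F$ are $O(\eps(|m|))$. Hence $|F^{(\nu)}|\le CM_\nu$, where $M_\nu:=\sup_{s\ge1}s^{\nu+2}\eps(s)$. For large $t$, take $\nu:=\lfloor k(t)\rfloor-2$. By \eqref{tangent}, $M_\nu\le t^{\nu+3}\eps(t)$, so that
\[
\ln\sup_\nu(t^\nu/M_\nu)\ge\Omega(t)-3\ln t.
\]
By \eqref{qa} and the Denjoy--Carleman theorem, $F\equiv0$.
\end{proof}

\section{Auxiliary results on superoscillation}\label{s8}

The first lemma shows that a constant can be cancelled on an interval by frequencies bounded away from zero, at a very small weighted cost.

\begin{lemma}\label{super}
Let $y>0$, $0<H_0<H_1$ and $\ell:=\frac y{8\pi}\ln(H_1/H_0)$. There is a finite sum $G(t)=1+\sum_la_le^{-is_lt}$, with $H_0\le s_l\le H_1$, such that
\[
\max_{|t|\le\ell}|G(t)|+\sum_l|a_l|e^{-ys_l}\le e^{-\ell H_0/2}.
\]
\end{lemma}

\begin{proof}
On the complex space $C[-\ell,\ell]$, consider the seminorm
\[
\mathcal N(u):=\inf\Big(\max_{|t|\le\ell}\Big|u(t)+\sum_la_le^{-is_lt}\Big|+\sum_l|a_l|e^{-ys_l}\Big),
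\]
where the infimum is over finite sums with $s_l\in[H_0,H_1]$. Take a linear functional $\mathcal L$ with $|\mathcal Lu|\le\mathcal N(u)$ and $\mathcal L1=\mathcal N(1)$. The entire function $F(z):=\mathcal L(e^{-iz\,\cdot})$ satisfies $|F(z)|\le e^{\ell|\im z|}$, and $|F(s)|\le e^{-ys}$ for $s\in[H_0,H_1]$.

For nonreal $z$ with $|z|=H_0$, the Poisson inequality in the half-plane containing $z$ gives
\[
\ln|F(z)|\le\ell|\im z|-\frac{|\im z|}\pi\int_{H_0}^{H_1}\frac{ys\,ds}{|s-z|^2}\le-\ell|\im z|,
\]
since $|s-z|\le2s$. Averaging over the circle, we get $\mathcal N(1)=F(0)\le e^{-2\ell H_0/\pi}<e^{-\ell H_0/2}$.
\end{proof}

The second lemma shows that a polynomial of moderate size cannot follow an oscillation of higher frequency, even from one side.

\begin{lemma}\label{obstr}
Let $\Theta\subset(0,\pi)$ be a compact interval. There are $C_0,C_1>0$, depending only on $q$ and $\Theta$, with the following property. Let $I\subset\Theta$ be an interval of length $2\ell$, and let $q<n<\lambda$ be integers with
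\[
n\ell\ge3\quad\text{and}\quad(\lambda-n)\ell\ge C_0\ln(n\ell).
\]
If $u\in\PP_n$ and $u^{(q)}(\cos\theta)\ge\cos\lambda\theta-1/4$ for $\theta\in I$, then $\|u\|\ge C_1\ell^q$.
\end{lemma}

\begin{proof}
We may assume that $\|u\|\le\ell^q$. Put $M:=\lceil48/\ell\rceil\le50/\ell$ and $R:=\lfloor(\lambda-n)/M\rfloor$. Then $R\ge\frac{C_0}{50}\ln(n\ell)-1$, and we take $C_0$ large enough that $R\ge q$.

Let $\phi$ be the convolution of $K_{M,R}$ with $q$ copies of $\bx_{\ell/(2q)}$, translated to the center of $I$. It is a nonnegative trigonometric polynomial of degree $\le\lambda-n-q$ with integral $1$. By \eqref{tail}, its mass outside $I$ is at most $3^{-R}$. Also, $\int|\phi^{(j)}|\le c\ell^{-j}$ for $j\le q$.

Put $Y(\theta):=u^{(q)}(\cos\theta)\sin^{2q}\theta$. This is a combination of the first $q$ derivatives of $u(\cos\theta)$, whose coefficients are fixed trigonometric polynomials. Bernstein's inequality and integration by parts give
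\begin{equation}\label{Y}
|Y|\le c(n\ell)^q\quad\text{and}\quad\Big|\int_{-\pi}^\pi Y\phi\Big|\le c\ell^{-q}\|u\|.
\end{equation}
Both $Y\phi$ and $\phi\sin^{2q}\theta$ have degree $<\lambda$. Therefore,
\begin{align*}
\int Y\phi&=\int Y\phi\,(1+\cos\lambda\theta)\\
&\ge\int(\cos\lambda\theta-\tfrac14)(1+\cos\lambda\theta)\,\phi\sin^{2q}\theta-c(n\ell)^q3^{-R}\\
&=\frac14\int\phi\sin^{2q}\theta-c(n\ell)^q3^{-R}.
\end{align*}
For large $C_0$, the right-hand side is at least $\frac18\min_\Theta\sin^{2q}\theta$. Comparison with \eqref{Y} completes the proof.
\end{proof}

We shall also use the following fact. Since $T_{m+1}/(2m+2)-T_{m-1}/(2m-2)$ is a primitive of $T_m$,
\begin{equation}\label{prim}
T_m\text{ has a $q$th primitive of norm }\le cm^{-q},\qquad m>2q.
\end{equation}

\section{Proof of Theorem~\ref{lower}}\label{s9}

Fix a compact interval $\Theta\subset(0,\pi)$, a number $0<\delta\le1/2$, and a large $B\ge1$. The numbers $\delta$ and $B$ will be specified below, and the constants $c$ do not depend on them. All statements concern sufficiently large indices $j$, and $o(1)$ refers to $j\to\infty$.

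Since $\int_1^\infty k(t)t^{-2}dt<\infty$, the function $\Omega'(t)=k(t)/t$ is nonincreasing for large $t$, and
\[
\Omega'(t)\ln t\le2\int_{\sqrt t}^tk(u)u^{-2}\,du\to0,\qquad t\to\infty.
\]
So there are integers $\lambda_j$ and $n_j$ with
\[
\Omega(\lambda_j)=9Bj+o(1),\qquad\Omega(n_j)=9Bj-B+o(1).
\]
Put $\kappa_j:=k(\lambda_j)$ and $y_j:=\kappa_j/\lambda_j$. We omit the index $j$ when it is fixed. On $[\lambda/2,\lambda]$ we have $y\le\Omega'\le2y$. As $\kappa\to\infty$, it follows that
\begin{equation}\label{gap}
B/(3y)\le\lambda-n_j\le2B/y=o(\lambda).
\end{equation}
We measure the size of frequencies by means of the nondecreasing function
\[
\Psi(t):=\begin{cases}-\frac y2\min\{\lambda-t,\lambda/2\},&0\le t\le\lambda,\\
2(\Omega(t)-\Omega(\lambda)),&t\ge\lambda.\end{cases}
\]

\medskip
\noindent{\bf Step 1: a nonnegative function with a hidden oscillation.}
Apply Lemma~\ref{super} with $y/2$ in place of $y$, $H_1=\lambda/8$ and $H_0=\kappa^{-\delta}H_1$. The length and the bound in that lemma become
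\[
\ell_j:=\frac{\delta y\ln\kappa}{16\pi},\qquad\eta_j:=\exp\Big(-\frac{\delta\kappa^{1-\delta}\ln\kappa}{256\pi}\Big).
\]
Given a center $\vartheta_j$, define on the real line
\[
\Gamma(\theta):=\re\big(e^{i\lambda\theta}G(\theta-\vartheta_j)\big)+\eta+|G(\theta-\vartheta_j)|^2/\eta.
\]
Then
\begin{equation}\label{Gamma}
\Gamma\ge0\text{ everywhere},\qquad\Gamma\le3\eta\text{ for }|\theta-\vartheta_j|\le\ell_j.
\end{equation}
Write $\Gamma-\cos\lambda\theta=\sum_ld_le^{i\xi_l\theta}$. The first term of $\Gamma$ contributes the frequencies $\pm(\lambda-s_l)$, and $\Psi(\lambda-s_l)=-ys_l/2$. The other terms contribute frequencies in $[-\lambda/8,\lambda/8]$, where $\Psi(|\xi|)=-\kappa/4$. Since $\sum|a_l|\le\eta e^{\kappa/16}$ and $1/\eta=e^{o(\kappa)}$,
\begin{equation}\label{negl}
\sum_l|d_l|e^{\Psi(|\xi_l|)}\le\eta+e^{-\kappa/4}\Big(\eta+\frac{(1+\eta e^{\kappa/16})^2}\eta\Big)=o(1).
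\end{equation}

\noindent{\bf Step 2: localization.}
The function $W(t):=2\int_0^t\Omega'(\max\{u,\lambda\})\,du$ is concave and $\Psi'\le W'$. Hence
\begin{equation}\label{sub}
\Psi(|\xi+\zeta|)\le\Psi(|\xi|)+W(|\zeta|),\qquad\xi,\zeta\in\mathbb R.
\end{equation}
Define $\tau_m$ by $W(\tau_m)=m$, $m\in\N$. Then $\tau_1=1/(2y)$, and
\[
e\sum_{m\ge1}\frac1{\tau_m}\le\frac e{\tau_1}+e\int_{\tau_1}^\infty\frac{W'(t)}t\,dt\le\varrho_j:=20\Big(y\ln\kappa+\int_\lambda^\infty\frac{k(t)}{t^2}\,dt\Big).
\]
Note that $\ell_j\le\varrho_j\to0$. On the real line, let
\[
\chi:=\mathbf 1_{[-3\varrho,3\varrho]}*\bx_\varrho*\bx_{e/\tau_1}*\bx_{e/\tau_2}*\cdots.
\]
Then $0\le\chi\le1$, $\chi=1$ on $[-\varrho,\varrho]$, and $\chi=0$ outside $[-5\varrho,5\varrho]$. If $\tau_m\le|\zeta|$, the Fourier transform of $\bx_{e/\tau_m}$ at $\zeta$ has modulus at most $1/e$. So $|\widehat\chi(\zeta)|\le c\varrho(1+\varrho|\zeta|)^{-2}e^{-W(|\zeta|)}$, and
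\begin{equation}\label{chihat}
\sum_{m\in\mathbb Z}|\widehat\chi(m-\xi)|e^{W(|m-\xi|)}\le c,\qquad\xi\in\mathbb R.
\end{equation}

Assume that $\Theta_j:=[\vartheta_j-5\varrho_j,\vartheta_j+5\varrho_j]\subset\Theta$. Define $g_j\ge0$ on $[-1,1]$ by
\[
g_j(\cos\theta):=\chi(\theta-\vartheta_j)\Gamma(\theta),\qquad0\le\theta\le\pi.
\]
For a Chebyshev series $u=\sum_{m\ge0}c_m(u)T_m$, put $\HH_tu:=\sum_{m\ge t}c_m(u)T_m$.

The $m$th Fourier coefficient of $\chi(\theta-\vartheta_j)e^{i\xi\theta}$ has modulus $|\widehat\chi(m-\xi)|/(2\pi)$. So \eqref{negl}, \eqref{sub} and \eqref{chihat} give
\begin{equation}\label{wnorm}
\sum_m|c_m(g_j)|e^{\Psi(m)}\le c.
\end{equation}
For the part of $g_j$ that comes from $\Gamma-\cos\lambda\theta$, the same sum is $o(1)$. For the part $\chi(\theta-\vartheta_j)\cos\lambda\theta$, the sum of the moduli of the coefficients with $m<n_j$ is at most $ce^{-W(\lambda-n_j)}\le ce^{-2B/3}$, by \eqref{chihat} and \eqref{gap}. Since $-\Psi(n_j-q)\le B+o(1)$, we conclude that
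\begin{equation}\label{own}
|\HH_{n_j-q}g_j-T_{\lambda_j}|\le ce^{-2B/3}+o(1),\qquad|\theta-\vartheta_j|\le\ell_j.
\end{equation}
These estimates do not depend on the choice of $\vartheta_j$.

\medskip
\noindent{\bf Step 3: summation.}
Put $v(t):=t^q\eps(t)$ and $v_j:=v(\lambda_j)$. Fix $t_0$ such that $k(t_0)\ge4q$ and $\Omega$ is concave on $[t_0,\infty)$. We claim that
\begin{equation}\label{decay}
v_j\sum_{m\ge t}|c_m(g_j)|\le cv_je^{-\Psi(t)}\le cv(t)e^{-D/4},\qquad t\ge t_0,
\end{equation}
where $D:=|\Omega(t)-\Omega(\lambda_j)|$. The first inequality follows from \eqref{wnorm}. If $t\ge\lambda_j$, then $\Psi(t)=2D$ and $v_j\le v(t)e^D$. If $t\le\lambda_j$, then $-\Psi(t)\le D/2$ and $v_j\le v(t)e^{-3D/4}$. This proves the claim. Since $\Psi(0)=\Psi(t_0)$, the bound with $t=t_0$ applies to the sum over all $m\ge0$ as well.

Let $\mathcal A$ be an infinite set of large indices. Put $g:=\sum_{j\in\mathcal A}v_jg_j\ge0$, and let $f$ be a $q$th primitive of $g$. By \eqref{decay}, the series converges uniformly, and $\sum_{m\ge t}|c_m(g)|\le cv(t)$. By \eqref{prim}, for all large $n$ there is $S_n\in\PP_n$ with
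\begin{equation}\label{Sn}
S_n^{(q)}=g-\HH_{n-q}g,\qquad\|f-S_n\|\le cn^{-q}v(n-q)\le c\eps(n).
\end{equation}
Thus $f\in\Dq\cap C^\infty[-1,1]$ and $E_n(f)=O(\eps(n))$.

Let $j\in\mathcal A$ and $t=n_j-q$. Then $v(t)\le cv_je^B$, and $|\Omega(t)-\Omega(\lambda_i)|\ge9B|i-j|-B-1$ for $i\ne j$. By \eqref{decay}, the terms with $i\neq j$ contribute at most $cv_je^{-B}$ to $\|\HH_tg\|$. Together with \eqref{own}, this shows that, if $B$ is large,
\begin{equation}\label{high}
|\HH_{n_j-q}g-v_jT_{\lambda_j}|\le v_j/8\quad\text{for }\theta\in I^{(j)}:=[\vartheta_j-\ell_j/4,\vartheta_j+\ell_j/4].
\end{equation}
In Step 4 we shall arrange that also
\begin{equation}\label{small}
g\le v_j/8\quad\text{for }\theta\in I^{(j)},\quad j\in\mathcal A.
\end{equation}

Let $P\in\PP_{n_j}\cap\Dq$ and $u:=(P-S_{n_j})/v_j$. By \eqref{Sn}--\eqref{small}, $u^{(q)}\ge T_{\lambda_j}-1/4$ for $\theta\in I^{(j)}$. We have $3\le n_j\ell_j/4\le\kappa_j^2$. By \eqref{gap}, $(\lambda_j-n_j)\ell_j/4\ge B\delta\ln\kappa_j/(192\pi)$. So Lemma~\ref{obstr} applies if $B\ge384\pi C_0/\delta$, and we fix such a $B$. It gives
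\[
\|P-S_{n_j}\|\ge C_1v_j\Big(\frac{\ell_j}4\Big)^q=C_1\Big(\frac{\delta\kappa_j\ln\kappa_j}{64\pi}\Big)^q\eps(\lambda_j).
\]
For $n_{j-1}<n\le n_j$, we have $\eps(n)\le e^{10B+1}\eps(\lambda_j)$, $k(n)\le\kappa_j$ and $\Eq(f)\ge E_{n_j}^{(q)}(f)$. Since $\kappa_j\to\infty$, the error in \eqref{Sn} is negligible. Hence \eqref{low} holds for $n_{j-1}<n\le n_j$ and all large $j\in\mathcal A$. Multiplying $f$ by a small constant, we obtain $E_n(f)\le\eps(n)$ for all $n$.

\medskip
\noindent{\bf Step 4: choice of the centers.}
In the general case, take $\delta=1/2$. Since $\varrho_j\to0$, we can choose an infinite set $\mathcal A$ and centers $\vartheta_j$ so that the intervals $\Theta_j\subset\Theta$, $j\in\mathcal A$, are disjoint. Then \eqref{small} follows from \eqref{Gamma}.

Now let $k(t)=O(t^p)$ with $0<p<1$, and take $\delta:=(1-p)/2$. We show that $\mathcal A$ can contain all large $j$. For $l\in\N$, put $K:=k(2^l)$ and consider the indices with $2^l\le\lambda_j<2^{l+1}$. There are at most $K$ of them. They satisfy $K\le\kappa_j\le2K$ and $\varrho_j=O(l2^{-2\delta l})$.

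Divide these indices into $O(K^\delta)=O(2^{\delta l})$ runs of at most $K^{1-\delta}$ consecutive integers. Give all indices in one run the same center. Since $\sum_ll2^{-\delta l}<\infty$, we may start from a large $l$ and place the centers so that all $\Theta_j$ lie in $\Theta$, and those from different runs are disjoint.

If $i$ and $j$ are in the same run, then $\ell_i\ge\ell_j/4$ and $v_i\le v_j\exp(O(K^{1-\delta}))$. So \eqref{Gamma} gives, for $\theta\in I^{(j)}$,
\[
\frac g{v_j}\le3K\exp\Big(O(K^{1-\delta})-\frac{\delta K^{1-\delta}\ln K}{256\pi}\Big)=o(1).
\]
This is \eqref{small}, and Theorem~\ref{lower} is proved.\qed

\section{Proofs of Theorems~\ref{main}, \ref{ratio} and \ref{single}}\label{s10}

For low orders of smoothness we use three known estimates in terms of the Ditzian--Totik moduli $\omega_s^\varphi$. For $f\in\Dq$ and $n\ge3$, we have $\Eq(f)\le c\omega_2^\varphi(f,1/n)$ for every $q$ (see \cite{KLPS16}), and $E_n^{(2)}(f)\le c\omega_3^\varphi(f,1/n)$ if $q=2$ (see \cite{K}). The third is the inverse theorem \cite[Theorem 7.2.4]{DT}. Together they give
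\begin{equation}\label{known}
\Eq(f)\le cn^{-s}\sum_{m=1}^nm^{s-1}E_m(f),\qquad\text{if $s=2$, or if $s=3$ and $q=2$}.
\end{equation}

\begin{proof}[\bf Proof of Theorem~\ref{main}]
(a) If \eqref{qa} fails, then Statement~\ref{stat} is false by Theorem~\ref{lower}. Suppose that \eqref{qa} holds, $f\in\Dq\setminus\PP_q$ and $E_n(f)=O(\eps(n))$. By Lemma~\ref{noflat}, we may apply Lemma~\ref{hermite}, and the resulting polynomials are in $\Dq$. By \eqref{tangent}, $e_n=O(\eps(n))$ once $k(n)\ge\alpha_1$.

(b) If $k(n)\ge q+1/2$ for large $n$, use Theorem~\ref{upper} with $\alpha=k(n)$, and \eqref{tangent}. Otherwise, $\eps(m)\le(n/m)^{q+1/2}\eps(n)$ for $m\le n$, and we use \eqref{known} with $s=q+1$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{ratio}]
The first assertion follows from Theorem~\ref{lower} with $k(t)=t^p$, where $\max\{0,\tau/q\}<p<1$. For the second, let
\[
\alpha_0:=\sup\{\alpha\ge0:E_n(f)=O(n^{-\alpha})\}.
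\]

Suppose first that $\alpha_0<\infty$. Then $E_n(f)\ge n^{-\alpha_0-1/8}$ for infinitely many $n$. If $\alpha_0>q+1/2$, Theorem~\ref{upper} gives $\Eq(f)=O(n^{q-r-\alpha_0+1/8})$. If $\alpha_0\le q+1/2$, then \eqref{known} gives $\Eq(f)=O(n^{-\min\{\alpha_0,2\}+1/8})$. In both cases, $\Eq(f)/E_n(f)=O(n^{q-3/4})$ along a subsequence.

Now let $\alpha_0=\infty$. For each large $\alpha$, let $n(\alpha)$ be a value of $m$ that maximizes $m^\alpha E_m(f)$. Since $f$ is not a polynomial, $n(\alpha)\to\infty$. By Theorem~\ref{upper},
\[
\Eq(f)\le c\Big(\frac{\alpha\ln\alpha}n\Big)^rn^qE_n(f),\qquad n=n(\alpha).
\]
This proves the assertion unless $n(\alpha)\le C\alpha\ln\alpha$ for some $C\ge1$ and all large $\alpha$. In that case, $E_m(f)\le(C\alpha\ln\alpha/m)^\alpha E_1(f)$ for all $m$. Taking $\alpha=m/(eC\ln m)$, we get
\[
E_m(f)=O\big(e^{-m/(eC\ln m)}\big).
\]
For large $m$, this bound is a constant multiple of a regular rate satisfying \eqref{qa}. So Lemmas~\ref{noflat} and \ref{hermite} apply. If $n=n(\alpha)$ and $\alpha\ge\alpha_1$, then $e_n=E_n(f)$. Hence $\Eq(f)/E_n(f)$ is bounded along these $n$.
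\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{single}]
Let $C_0$ and $C_1$ correspond in Lemma~\ref{obstr} to $\Theta=I=[\pi/2-1/32,\pi/2+1/32]$. For a large integer $\lambda$, put $H:=\lceil32C_0\ln\lambda\rceil$, $n:=\lambda-H$ and
\[
G:=(1-z)^H\sum_{s=0}^{H-1}\binom{H+s-1}sz^s,\qquad z:=-e^{-2i\theta}.
\]
Then $G-1$ contains only the powers $z^H,\dots,z^{2H-1}$, and $|G|\le(8|x|)^H$. The function
\[
\Gamma:=\re(e^{i\lambda\theta}G)+2^{-H}+2^H|G|^2
\]
is a polynomial in $x$, and $\Gamma-T_\lambda\in\PP_{n-q}$. It satisfies $0\le\Gamma\le3\cdot128^H$ on $[-1,1]$, and $\Gamma\le3\cdot2^{-H}$ for $|x|\le1/16$.

Fix $\psi\in C^\infty$ with $0\le\psi\le1$, $\psi=0$ for $|x|\le1/32$, and $\psi=1$ for $|x|\ge1/16$. For a sequence $\lambda_j$, with corresponding $H_j$, $n_j$ and $\Gamma_j$, put
\[
v_j:=256^{-H_j},\qquad g:=\psi\sum_jv_j\Gamma_j.
\]
The numbers $v_j$ are bounded below by a fixed negative power of $\lambda_j$, and the partial sums of $g$ are in $C^\infty$. So, if $\lambda_j$ increases fast enough, then
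\[
E_{n_j-q}\Big(\psi\sum_{i<j}v_i\Gamma_i\Big)=o(v_j)\quad\text{and}\quad\sum_{i>j}v_i\|\Gamma_i\|=o(v_j).
\]
Also, $\|(1-\psi)\Gamma_j\|=o(1)$. Hence there are $U_j\in\PP_{n_j-q}$ with $\|g-U_j-v_jT_{\lambda_j}\|=o(v_j)$. In particular, $E_{n_j-q}(g)\le2v_j$ for large $j$.

Let $f^{(q)}=g$. By \eqref{prim}, there are $S_j\in\PP_{n_j}$ with $S_j^{(q)}=U_j$ and $\|f-S_j\|=o(v_j)$. Since $g=0$ for $\theta\in I$, Lemma~\ref{obstr} applies to $u=(P-S_j)/v_j$ for every $P\in\PP_{n_j}\cap\Dq$. It gives $E_{n_j}^{(q)}(f)\ge(32^{-q}C_1-o(1))v_j$, and the theorem follows.
\end{proof}

\end{document}
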